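\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\gl}{\operatorname{GL}}
\newcommand{\spl}{\operatorname{SL}}
\newcommand{\so}{\operatorname{SO}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\md}{d^{\times}}
\DeclareMathOperator*{\res}{Res}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

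\begin{document}

\title[Orbital $L$-functions by Riemann sums]
{Orbital $L$-functions for binary cubic forms\\ by Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Taniguchi and Thorne's theorem on the
continuation, functional equations and residues of orbital $L$-functions for
binary cubic forms. The poles are read off from a smooth lattice point count,
and the local factors of the residues are sums over the projective line modulo
$p$. We also give short proofs of their formulas for Fourier transforms modulo
$p^2$ and of their self dual functional equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

M. Sato and Shintani \cite{SS} attached zeta functions to prehomogeneous vector
spaces. The example which governs cubic rings is
\[
G:=\gl_2,\qquad V:=\{x(u,v)=x_1u^3+x_2u^2v+x_3uv^2+x_4v^3\},
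\]
with the action $(gx)(u,v)=(\det g)^{-1}x((u,v)g)$. The discriminant
\[
P(x)=x_2^2x_3^2+18x_1x_2x_3x_4-4x_1x_3^3-4x_2^3x_4-27x_1^2x_4^2
\]
satisfies $P(gx)=(\det g)^2P(x)$. Shintani \cite{Sh} showed that the two
Dirichlet series counting integral forms of positive and of negative
discriminant have their only poles at $s=1$ and $s=5/6$, and that they satisfy
a functional equation with the matrix
\[
M(s):=\frac{3^{3s-2}}{2\pi^{4s}}\,\Gamma(s)^2\Gamma(s-\tfrac16)\Gamma(s+\tfrac16)
\begin{pmatrix}\sin2\pi s&\sin\pi s\\3\sin\pi s&\sin2\pi s\end{pmatrix}.
\]

To count cubic fields, as in \cite{TT2}, one must impose congruence conditions.
Put $\Gamma=\spl_2(\Z)$, $G_N=\gl_2(\Z/N\Z)$ and $V_N=V_\Z/NV_\Z$. For
$a\in V_N$ and a Dirichlet character $\chi$ modulo $N$, Taniguchi and Thorne
\cite{TT} defined the \emph{partial zeta function} and the \emph{orbital
$L$-function}
\begin{align*}
\xi_\pm(s,a)&:=\frac1{[\Gamma:\Gamma(N)]}
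\sum_{\substack{x\in\Gamma(N)\backslash(a+NV_\Z)\\ \pm P(x)>0}}
\frac{|\Gamma(N)_x|^{-1}}{|P(x)|^s},\\
\xi_\pm(s,\chi,a)&:=\sum_{g\in G_N}\chi(\det g)\,\xi_\pm(s,ga).
\end{align*}
Both have the form $\xi_\pm(s,f):=\sum_af(a)\xi_\pm(s,a)$ for a function $f$ on
$V_N$. We write $\xi={}^t(\xi_+,\xi_-)$. The dual series $\xi^*$ and the finite
Fourier transform $\widehat f$ are recalled in Section \ref{sec:space}. Our
main purpose is a simple proof of the following theorem.

\begin{thm}[{\cite[Theorem 1.2]{TT}}]\label{thm:main}
Let $N$ be a positive integer.
\begin{enumerate}[{\rm(1)}]
\item For every function $f$ on $V_N$, the series $\xi(s,f)$ converges for
$\Re s>1$ and extends holomorphically to $\C$, apart from at most simple poles
at $s=1$ and $s=5/6$. It satisfies
\[
\xi(1-s,f)=N^{4s}M(s)\,\xi^*(s,\widehat f\,).
\]
\item We have $\xi(s,a)=|G_N|^{-1}\sum_\chi\xi(s,\chi,a)$ and
\begin{align*}
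\res_{s=1}\xi(s,\chi,a)&=\delta(\chi)\frac{|G_N|}{N^4}
\biggl(\frac{\pi^2}{36}\binom13+\frac{\pi^2}{12}\binom11\prod_{p\mid N}B_p(a)\biggr),\\
\res_{s=5/6}\xi(s,\chi,a)&=\delta(\chi^3)\frac{|G_N|}{N^4}
\frac{2\pi^2}{9\Gamma(2/3)^3}\binom1{\sqrt3}
L(\tfrac13,\chi^{-1})\prod_{p\mid N}C_p(a,\chi).
\end{align*}
Here $\delta(\chi)$ is $1$ for trivial $\chi$ and $0$ otherwise, the
$L$-function is the primitive one, and $B_p$, $C_p$ are the averages over the
orbit of $a$ given in Definition \ref{defn:BC}.
\item If $p^3\nmid N$, or if every lift of $a$ corresponds to a cubic ring
maximal at $p$, then $B_p$ and $C_p$ are given explicitly by
\eqref{eq:rules} and Propositions \ref{prop:ur} and \ref{prop:rm}.
\end{enumerate}
\end{thm}

The proof in \cite{TT} takes the functional equation from F. Sato \cite{Sa},
and the poles and residues from Wright's adelic theory \cite{Wr} together with
the local theory of Datskovsky and Wright \cite{DW}. Behind these lies
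Shintani's evaluation of the singular terms in the Poisson summation formula,
which have to be regularized by an Eisenstein series. (Kogiso \cite{Ko} gave a
shorter treatment of the adelic calculation; we know it only at second hand.)
The explicit formulas in \cite{TT} also use orbits and stabilizers modulo
prime powers, and computer calculations at $p=3$.

We avoid all of this by using a test function with compact support in
$\{P\ne0\}$. A form in its support has $x_1\neq0$ or $x_2\ne0$. Once the first
nonzero coefficient is fixed, the remaining ones run over a fine lattice,
\emph{throughout the cusp}, so their sum equals an integral up to an error
smaller than every power. Two sums in one variable are left, and these produce
the poles. No singular orbit, Eisenstein series or divergent integral appears.
The local factors are then sums over $\PP^1(\F_p)$ in which only five kinds of
terms occur, and they can be evaluated by hand for every $p$.

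For completeness we also prove the other two principal results of \cite{TT}.
Let $\Phi_p$ and $\Phi_p'$ be the characteristic functions on $V_{p^2}$ of the
forms whose cubic rings are nonmaximal at $p$, respectively nonmaximal or
totally ramified at $p$.

\begin{thm}[{\cite[Theorem 1.3]{TT} for $p\geq5$}]\label{thm:fourier}
For $p\ne3$, the Fourier transforms of $\Phi_p$ and $\Phi'_p$ are given by the
table \eqref{eq:table}.
\end{thm}

Let $\xi_m(s)$ be $\xi(s,f)$ for the characteristic function $f$ of
$\{m\mid P(x)\}$. Put $T=\smat{\sqrt3}1{\sqrt3}{-1}$ and
$\Delta=\diag(\Delta_+,\Delta_-)$, where, with $j_+=0$ and $j_-=1$,
\[
\Delta_\pm(s):=\Bigl(\frac{432}{\pi^4}\Bigr)^{s/2}
\Gamma\Bigl(\frac s2\Bigr)\Gamma\Bigl(\frac{s+1}2\Bigr)
\Gamma\Bigl(\frac{s+j_\pm}2-\frac1{12}\Bigr)\Gamma\Bigl(\frac{s+j_\pm}2+\frac1{12}\Bigr).
\]

\begin{thm}[{\cite[Theorem 1.7]{TT}}]\label{thm:selfdual}
Let $N$ be square free and $\theta_N(s):=\sum_{m\mid N}\mu(m)m\xi_m(s)$. Then
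$N^{2s}\Delta(s)T\theta_N(s)$ is invariant under $s\mapsto1-s$.
\end{thm}

Several of the ideas we use are known. Slicing by the leading coefficient is
due to Bhargava, Shankar and Tsimerman \cite{BST}, whose argument is the
closest to ours. They count with a sharp cutoff, and the resulting error term
confines the conclusion to a half plane. Shankar and Tsimerman \cite{STs} use
compactly supported test functions to study poles in the quartic case, and the
Dirichlet series formed from the densities of the slices appears, for binary
quartic forms, in work of Shankar and Taniguchi \cite{STa}. Lee and
Takloo-Bighash \cite{LT} use the same two families of slices for upper bounds,
but obtain the poles of their twisted zeta functions from regularized singular
terms. What we add is that smooth slicing is exact to all orders, and so
yields the continuation to the whole plane and all the poles, for every $N$ at
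once. The test function in Section \ref{sec:FE} is the standard device of
\cite{SS,Sa}. Sections \ref{sec:fourier} and \ref{sec:ON} apply the subspace
method of \cite{TT3}, in the first case to subgroups of $(\Z/p^2\Z)^4$.

Beyond textbook material, the proof of Theorem \ref{thm:main} quotes two
results. One is the Davenport--Heilbronn criterion, which translates the word
``maximal'' into congruences. The other is Shintani's formula
\eqref{eq:local} for the Fourier transform of $|P|^s$ over $\R$, which serves
only to put the gamma factor in closed form. Theorem \ref{thm:selfdual}
depends, here as in \cite{TT}, on the Ohno--Nakagawa relation.

\medskip
Section \ref{sec:space} fixes conventions. Sections \ref{sec:AC} and
\ref{sec:FE} prove Theorem \ref{thm:main} (1), and Section \ref{sec:residue}
proves (2) and (3). The last two sections prove Theorems \ref{thm:fourier} and
\ref{thm:selfdual}.

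\medskip\noindent{\bf Notation.}
We put $\mathbf e(t)=\exp(2\pi it)$ and $\md t=dt/t$. The stabilizer of $x$ in
a group $H$ is $H_x$, and $\one$ denotes a characteristic function. The mean
value of a periodic function $h$ on $\Z^d$ is $\langle h\rangle$. If $d=1$,
then $L(s,h)=\sum_{m\ge1}h(m)m^{-s}$; this is a combination of Hurwitz zeta
functions, and so is holomorphic for $s\ne1$. An estimate containing the
exponent $J$ holds for every large $J$, with a constant depending on $J$.

\section{The space of binary cubic forms}\label{sec:space}

\subsection{Zeta functions and duality}
We regard functions on $V_N$ as periodic functions on $V_\Z$. If $P(x)\neq0$,
each fibre of $\Gamma(N)\backslash\Gamma\to\Gamma(N)\backslash\Gamma x$ has
$|\Gamma_x|/|\Gamma(N)_x|$ elements. Hence
\begin{equation}\label{eq:series}
\xi_\pm(s,f)=\sum_{x\in\Gamma\backslash V_\Z,\ \pm P(x)>0}
\frac{f^\natural(x)}{|\Gamma_x|\,|P(x)|^s},
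\end{equation}
where $f^\natural$ is the average of $f$ under
$\Gamma/\Gamma(N)=\spl_2(\Z/N\Z)$. In particular $\xi(s,ga)=\xi(s,a)$ if
$\det g=1$, and orthogonality of characters gives the first identity of
Theorem \ref{thm:main} (2).

The pairing
$[x,y]=x_4y_1-\frac13x_3y_2+\frac13x_2y_3-x_1y_4$ is $\spl_2$-invariant. The
lattice $V^*_\Z$ dual to $V_\Z$ consists of the forms
$y=(\eta_4,-3\eta_3,3\eta_2,-\eta_1)$ with $\eta_i\in\Z$. For these,
$[x,y]=\sum x_i\eta_i$ and
\begin{equation}\label{eq:Pstar}
P^*(y):=P(y)/27=3\eta_2^2\eta_3^2+6\eta_1\eta_2\eta_3\eta_4
-4\eta_1\eta_3^3-4\eta_2^3\eta_4-\eta_1^2\eta_4^2 .
\end{equation}
The series $\xi^*$ is defined like $\xi$, with $(V_\Z^*,P^*)$ in place of
$(V_\Z,P)$. Thus $\xi^*(s,f^*)=27^s\xi(s,f^*)$ if $f^*$ is extended by zero to
$V_\Z$. Finally,
\[
\widehat f(b):=N^{-4}\sum_{a\in V_N}f(a)\,\mathbf e([a,b]/N),
\qquad b\in V_N^*:=V^*_\Z/NV^*_\Z .
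\]
This transform commutes with $f\mapsto f^\natural$. In Sections \ref{sec:AC}
and \ref{sec:FE} we may therefore assume that $f$ is $\Gamma$-invariant, and
in particular even.

\subsection{Real orbits}
Write $g\in\spl_2(\R)$ as $g=k_\theta\smat t00{1/t}\smat10r1$, where $k_\theta$
is a rotation and $t>0$, and use the Haar measure
$dg=\pi^{-1}t^{-2}d\theta\,\md t\,dr$. The usual fundamental domain for
$\spl_2(\R)/\Gamma$ is
\[
\mathcal F=\{0\le\theta<\pi,\ |r|\le\tfrac12,\ r^2+t^4\ge1\}.
\]
It has volume $\pi/6$, and the \emph{cusp} $\{t\ge1\}\subset\mathcal F$ has
volume $1/2$.

By moving the roots of a form, one sees that $V^\pm=\{x\in V_\R\mid\pm P(x)>0\}$
is a single orbit of $\R_{>0}\times\spl_2(\R)$, with stabilizers of order
$n_+=3$ and $n_-=1$. Note that $n_\pm$ is also the number of real roots. Under
the covering $(\lambda,g)\mapsto\lambda gx$, the invariant measure
$|P|^{-1}dx_1\cdots dx_4$ pulls back to $2\pi\,\md\lambda\,dg$. Indeed, the
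Jacobian at the identity is, up to sign, the determinant of
\[
x,\quad(3x_1,x_2,-x_3,-3x_4),\quad(0,3x_1,2x_2,x_3),\quad(x_2,2x_3,3x_4,0),
\]
which has absolute value $2|P(x)|$ at $(0,1,1,0)\in V^+$ and at
$(1,0,0,1)\in V^-$.

For $\Gamma$-invariant $f$ and a Schwartz function $\phi$ vanishing on
$\{P=0\}$, put
\[
\Theta_{f,\phi}(\lambda):=\int_{\mathcal F}\sum_{x\in V_\Z}f(x)\phi(\lambda gx)\,dg,
\qquad
F_\pm(s,\phi):=\int_{V^\pm}\phi(x)|P(x)|^{s-1}dx .
\]
Unfolding one $\Gamma$-orbit at a time gives
\begin{equation}\label{eq:unfold}
2\pi\int_0^\infty\lambda^{4s}\Theta_{f,\phi}(\lambda)\,\md\lambda
=\sum_\pm n_\pm F_\pm(s,\phi)\,\xi_\pm(s,f),
\end{equation}
provided that one side is finite when $f,\phi,s$ are replaced by
$|f|,|\phi|,\Re s$.

\subsection{Types at a prime}\label{subsec:types}
For each $\ell\in\PP^1(\F_p)$ fix $h_\ell\in\Gamma$ whose first row reduces to
$\ell$, and write $x^\ell=h_\ell x$. Then $\ell$ is a root, a multiple root or
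a triple root of $x$ modulo $p$ exactly when $p$ divides the first one, two or
three coefficients of $x^\ell$. A matrix in $\gl_2(\Z_p)$ with upper right
entry divisible by $p$ sends $x$ to a form whose $i$th coefficient lies in
$\sum_jp^{\max(j-i,0)}x_j\Z_p$. So the system of conditions
$p^{k_i}\mid x_i^\ell$ $(1\le i\le4)$ is independent of the choice of $h_\ell$
whenever $0\le k_i-k_{i+1}\le1$.

The criterion of Davenport and Heilbronn (\cite{DH}; see also \cite{BST})
states that the cubic ring attached to $x$ is nonmaximal at $p$ if and only if
either $p\mid x$, or $p^2\mid x_1^\ell$ and $p\mid x_2^\ell$ for some $\ell$.
A ring maximal at $p$ is totally ramified there if and only if $x$ has a triple
root modulo $p$.

We use the names of \cite{TT}. A form $a\not\equiv0\pmod p$ has type $(3)$,
$(21)$, $(111)$, $(1^21)$ or $(1^3)$ according to its factorization modulo $p$.
In the last two cases it has a unique multiple root $\ell$, and modulo $p^2$
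the type is refined as follows. If $p^2\nmid a_1^\ell$, it is $(1^21_{\max})$
or $(1^3_{\max})$. If $p^2\mid a_1^\ell$, it is $(1^21_*)$ for a double root,
while for a triple root it is $(1^3_{**})$ if $p^2\mid a_2^\ell$ and $(1^3_*)$
if not.

\section{Analytic continuation}\label{sec:AC}

For $m\in\Z$, let $f_1(m)$ and $f_2(m)$ be the mean values of $f$ on the slices
$(m,*,*,*)$ and $(0,m,*,*)$. These are even periodic functions. In this section
we prove the following.

\begin{thm}\label{thm:AC}
Let $f$ be periodic and $\Gamma$-invariant. Then $\xi_\pm(s,f)$ converges
absolutely for $\Re s>1$, and it continues holomorphically to $\C$ apart from
at most simple poles at $1$ and $5/6$, with
\[
\res_{s=1}\xi_\pm(s,f)=\frac{\pi^2\langle f\rangle}{12n_\pm}+\frac{L(2,f_2)}2,
\qquad
\res_{s=5/6}\xi(s,f)=\frac{2\pi^2L(\frac13,f_1)}{9\Gamma(2/3)^3}\binom1{\sqrt3}.
\]
\end{thm}

We need two standard facts about Riemann sums.

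\begin{lem}\label{lem:riemann}
Let $h$ be periodic on $\Z^d$ and $\psi\in C_c^\infty(\R^d)$. For
$A\in\gl_d(\R)$ and $c\in\R^d$,
\[
|\det A|\sum_{m\in\Z^d}h(m)\psi(Am+c)=\langle h\rangle\int\psi+O(\|A\|^J).
\]
The constant depends only on $h$, $J$ and bounds for the support and the
derivatives of $\psi$.
\end{lem}
\begin{proof}
Apply Poisson summation on each residue class modulo the period $N$. The zero
frequency gives the main term. The others contribute
$O\bigl(\sum_{k\ne0}|\widehat\psi({}^tA^{-1}k/N)|\bigr)$, and
$|{}^tA^{-1}k|\ge|k|/\|A\|$.
\end{proof}

\begin{lem}\label{lem:mellin}
Let $h$ be even and periodic on $\Z$, let $\psi\in C_c^\infty(\R)$, and put
$S(y)=\sum_{m\ne0}h(m)\psi(my)$. For fixed $s\ne1$ with $\Re s>0$, and
$0<\lambda\le1$,
\[
\int_\lambda^\infty S(y)y^s\md y=L(s,h)\int_\R\psi(y)|y|^{s-1}dy
-\frac{\lambda^{s-1}}{s-1}\langle h\rangle\int\psi
+\frac{\lambda^s}sh(0)\psi(0)+O(\lambda^J).
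\]
\end{lem}
\begin{proof}
For $\Re s>1$ the integral over $(0,\infty)$ is the first term on the right. By
Lemma \ref{lem:riemann},
$S(y)=y^{-1}\langle h\rangle\int\psi-h(0)\psi(0)+R(y)$ with $R(y)=O(y^J)$.
Subtracting the integral over $(0,\lambda)$ gives the formula, with error
exactly $-\int_0^\lambda R(y)y^s\md y$. This identity continues analytically
to $\Re s>0$.
\end{proof}

Now let $\phi\in C_c^\infty(V^\pm)$ and write $\Theta=\Theta_{f,\phi}$. If
$x\in V_\Z$ and $P(x)\neq0$, the first nonzero coefficient of $x$ is $x_1$ or
$x_2$, and $\smat t00{1/t}\smat10r1$ multiplies it by $t^3$ or $t$. So
$\|gx\|\gg t\gg1$ on $\mathcal F$. It follows that $\Theta$ is continuous and
vanishes for large $\lambda$. To describe it for small $\lambda$, put
\[
\phi_1(y)=\int_{\R^3}\phi(y,x_2,x_3,x_4)\,dx_2dx_3dx_4,\qquad
\phi_2(y)=\int_{\R^2}\phi(0,y,x_3,x_4)\,dx_3dx_4 .
\]

\begin{prop}\label{prop:key}
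If $\phi\in C_c^\infty(V^\pm)$ is $\so_2$-invariant, then for $0<\lambda\le1$,
\begin{align*}
\Theta(\lambda)={}&\lambda^{-4}\Bigl(\frac\pi6\langle f\rangle\int\phi
+L(2,f_2)\int\phi_2(y)|y|\,dy\Bigr)\\
&+\frac{\lambda^{-10/3}}3L(\tfrac13,f_1)\int\phi_1(y)|y|^{-2/3}dy+O(\lambda^J).
\end{align*}
\end{prop}
\begin{proof}
The part $t\le1$ of $\mathcal F$ is relatively compact, so by Lemma
\ref{lem:riemann} it contributes
\begin{equation}\label{eq:body}
\Bigl(\frac\pi6-\frac12\Bigr)\lambda^{-4}\langle f\rangle\int\phi+O(\lambda^J).
\end{equation}
In the cusp we may drop $k_\theta$, and we apply the same lemma to each slice.

A slice $(m,*,*,*)$ with $m\ne0$ matters only if $\lambda t^3|m|\ll1$. On it,
$\lambda g$ acts by an affine map whose linear part $A$ is
$\lambda\diag(t,t^{-1},t^{-3})$ times a bounded unipotent matrix. Thus
$\|A\|\ll\lambda t\ll\lambda^{2/3}$ and $\det A=\lambda^3t^{-3}\gg\lambda^4$.

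A slice $(0,m,*,*)$ matters only if $m\ne0$ and $\lambda t|m|\ll1$. Here $A$ is
$\lambda\diag(t^{-1},t^{-3})$ times a bounded unipotent matrix, so
$\|A\|\ll\lambda$ and $\det A=\lambda^2t^{-4}\gg\lambda^6$.

Altogether $O(\lambda^{-1})$ slices matter. Hence, uniformly in the cusp,
\[
\sum_xf(x)\phi(\lambda gx)=\lambda^{-3}t^3S_1(\lambda t^3)
+\lambda^{-2}t^4S_2(\lambda t)+O(\lambda^J),
\qquad S_i(y):=\sum_{m\ne0}f_i(m)\phi_i(my).
\]
We integrate against $t^{-2}\md t$ over $t\geq1$ and use Lemma
\ref{lem:mellin}. Note that $\langle f_1\rangle=\langle f\rangle$,
$\langle f_2\rangle=f_1(0)$, $\int\phi_1=\int\phi$, $\int\phi_2=\phi_1(0)$ and
$\phi_2(0)=0$. Up to $O(\lambda^J)$, the two terms give
\begin{align*}
\frac{\lambda^{-10/3}}3\int_\lambda^\infty S_1(y)y^{1/3}\md y
&=\frac{\lambda^{-10/3}}3L(\tfrac13,f_1)\int\phi_1(y)|y|^{-2/3}dy\\
&\qquad+\frac{\lambda^{-4}}2\langle f\rangle\int\phi+\lambda^{-3}f_1(0)\phi_1(0),\\
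\lambda^{-4}\int_\lambda^\infty S_2(y)y^2\md y
&=\lambda^{-4}L(2,f_2)\int\phi_2(y)|y|\,dy-\lambda^{-3}f_1(0)\phi_1(0).
\end{align*}
The terms in $\lambda^{-3}$ cancel, and adding \eqref{eq:body} finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AC}]
Take $\phi$ as in the proposition. For $f=1$ and $0\ne\phi\ge0$, the left side
of \eqref{eq:unfold} is finite for $s>1$, which proves convergence. For general
$f$ and $\phi$, the proposition shows that the left side is meromorphic on $\C$
with at most simple poles at $1$ and $5/6$. Its residues there are $\pi/2$
times the coefficients of $\lambda^{-4}$ and $\lambda^{-10/3}$. The function
$F_\pm(s,\phi)$ is entire, and it is nonzero at a given $s_0$ if
$\phi=|P|^{1-s_0}\phi_0$ with $0\ne\phi_0\ge0$. This proves the continuation.

The residue formulas follow on inserting the identities
\begin{equation}\label{eq:arch}
\int\phi_2(y)|y|\,dy=\frac{n_\pm}\pi F_\pm(1,\phi),\qquad
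\int\phi_1(y)|y|^{-2/3}dy=\frac{\Omega_\pm}\pi F_\pm(\tfrac56,\phi),
\end{equation}
where $\Omega_+=\sqrt3\,\Omega_-=4\pi^2/\Gamma(2/3)^3$. For the first, the map
$(\theta,x_2,x_3,x_4)\mapsto k_\theta(0,x_2,x_3,x_4)$, with $0\le\theta<\pi$,
has Jacobian $|x_2|$ and reaches each form in $V^\pm$ once for each real root.

The second integral is $\int\phi(x)|x_1|^{-2/3}dx$. Averaging over $\so_2$
replaces $|x_1|^{-2/3}$ by $\Omega(x)/\pi$, where
\[
\Omega(x)=\int_0^\pi|x(\cos\theta,\sin\theta)|^{-2/3}d\theta
=\int_\R|x(u,1)|^{-2/3}du
\]
is the area of $\{|x(u,v)|\le1\}$ (compare \cite{Be}). So
$\Omega(x)|P(x)|^{1/6}$ is a constant $\Omega_\pm$ on $V^\pm$. The forms
$uv(u-v)$ and $v(u^2+v^2)$ give the beta integrals
$\Omega_+=3B(\frac13,\frac13)$ and $\Omega_-=2^{1/3}B(\frac12,\frac16)$, which
have the stated values by the reflection and duplication formulas.
\end{proof}

\section{Functional equation}\label{sec:FE}

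Put $\widehat\phi(y)=\int\phi(x)\mathbf e(-[x,y])\,dx$ and
$F={}^t(F_+,F_-)$. Shintani's formula for the real Fourier transform
\cite[Chapter 2]{Sh} says, for $\phi\in C_c^\infty(V^\pm)$ and $\Re s>1$, that
\begin{equation}\label{eq:local}
F(s,\widehat\phi\,)=27^sM(s)F(1-s,\phi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm(1)}]
Only the functional equation remains. Let $\mathcal D$ be the differential
operator obtained from \eqref{eq:Pstar} by putting $\partial/\partial x_i$ for
$\eta_i$. Fix a sign $\epsilon$ and take $\phi=\mathcal D\psi$, where
$\psi\in C_c^\infty(V^\epsilon)$ and $\int\psi=1$. Then $\widehat\phi$ is a
multiple of $P\widehat\psi$, so it vanishes on $\{P=0\}$. Since
$\mathcal DP=420$, integration by parts gives $F_\epsilon(2,\phi)=\pm420$. Thus
$F_\epsilon(s,\phi)$ is not identically zero.

Poisson summation gives
$\sum_xf(x)\phi(\lambda gx)=\lambda^{-4}\sum_{y\in V_\Z^*}\widehat f(y)\widehat\phi(gy/N\lambda)$,
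that is,
\[
\Theta_{f,\phi}(\lambda)=\lambda^{-4}\Theta_{\widehat f,\widehat\phi}(1/N\lambda).
\]
Let $\Re s>1$, multiply by $\lambda^{4(1-s)}$ and integrate against
$\md\lambda$. The right side converges absolutely, by \eqref{eq:unfold} and the
convergence of $\xi^*$. As $\Theta_{f,\phi}$ vanishes for large $\lambda$, its
Mellin transform therefore converges everywhere, and \eqref{eq:unfold} holds
for $(f,\phi)$ on all of $\C$ by continuation. We obtain
\[
n_\epsilon F_\epsilon(1-s,\phi)\,\xi_\epsilon(1-s,f)
=N^{4s}27^{-s}\sum_\pm n_\pm F_\pm(s,\widehat\phi\,)\,\xi^*_\pm(s,\widehat f\,).
\]
This is the functional equation, with a matrix independent of $N$ and $f$. That
matrix is $M(s)$, by \eqref{eq:local} and the symmetry of
$\diag(n_+,n_-)M(s)$.
\end{proof}

\section{Computation of residues}\label{sec:residue}

\subsection{Residues as averages}
Write $\chi=\prod\chi_p$, with $\chi_p$ trivial for $p\nmid N$. Let
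$\omega=\omega_p$ be the character of $\Q_p^\times$ which equals $\chi_p$ on
$\Z_p^\times$ and has $\omega(p)=\prod_{p'\ne p}\chi_{p'}(p)^{-1}$. Put
\[
z:=\omega(p)p^{-1/3},\qquad \kappa:=1-\delta(\chi_p)z,
\]
so that $\kappa^{-1}$ is the Euler factor of $L(s,\chi^{-1})$ at $s=1/3$.

\begin{defn}\label{defn:BC}
Let $p^e\,\|\,N$. Let $\E$ denote the average over $g\in\gl_2(\Z_p)$ and over
$x\in V_{\Z_p}$ with $x\equiv a\pmod{p^e}$. We put
\begin{align*}
B_p(a)&:=(1+p^{-1})p^e\,\E\bigl[\one_{p^e\mid(gx)_1}\,|(gx)_2|_p\bigr],\\
C_p(a,\chi)&:=\frac\kappa{1-p^{-1}}\,
\E\bigl[\omega\bigl((\det g)(gx)_1\bigr)\,|(gx)_1|_p^{-2/3}\bigr].
\end{align*}
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm(2)}]
Apply Theorem \ref{thm:AC} to $f=N^4|G_N|^{-1}\sum_g\chi(\det g)\one_{ga}$. We
have $\langle f\rangle=\delta(\chi)$, and the slice means are the orbit sums
\[
f_1(m)=\frac N{|G_N|}\sum_{(ga)_1=m}\chi(\det g),\qquad
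f_2(m)=\frac{N^2}{|G_N|}\sum_{(ga)_1=0,\ (ga)_2=m}\chi(\det g).
\]
Replacing $g$ by $\diag(c,d)g$, for units $c,d$ modulo $N$, shows that
\[
f_1(c^2d^{-1}m)=\chi(cd)f_1(m),\qquad f_2(cm)=\chi(cd)f_2(m).
\]
So $f_1=0$ unless $\chi^3$ is trivial, and $f_2=0$ unless $\chi$ is trivial.

Let $h$ be $f_1$ or $f_2$, and assume the corresponding condition on $\chi$. By
the Chinese remainder theorem $h=\prod_ph_p$, where $h_p$ is the same function
for the modulus $p^e$, and $h_p(dm)=\chi_p(d)^{-1}h_p(m)$ for $p$-adic units
$d$. Hence $h(\prod p^{k_p})=\prod h_p(p^{k_p})\omega_p(p)^{k_p}$, and
\[
L(s,h)=\prod_p\sum_{k\ge0}\frac{h_p(p^k)\omega_p(p)^k}{p^{ks}}
=\prod_p\frac1{1-p^{-1}}\int_{\Z_p}h_p(y)\omega_p(y)|y|_p^{s-1}dy
\qquad(\Re s>1).
\]
The factors at $p\nmid N$ are those of $L(s,\chi^{-1})$, and the others
converge for $\Re s>0$. For $h=f_1$, the measure $h_p(y)dy$ is the distribution
of $(gx)_1$, weighted by $\chi_p(\det g)$. For $h=f_2$, it is the distribution
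of $(gx)_2$, weighted by $p^e\one_{p^e\mid(gx)_1}$. Therefore
\[
L(\tfrac13,f_1)=L(\tfrac13,\chi^{-1})\prod_{p\mid N}C_p(a,\chi),\qquad
L(2,f_2)=\zeta(2)\prod_{p\mid N}B_p(a).\qedhere
\]
\end{proof}

\subsection{Reduction to the projective line}
From now on $\chi^3$ is trivial, so $z^3=p^{-1}$, and $a\in V_{p^e}$.
Definition \ref{defn:BC} makes sense for every $e\geq0$. For
$g\in\gl_2(\Z_p)$ and $a'\in V_{p^{e-1}}$ it gives at once
\begin{equation}\label{eq:rules}
\begin{aligned}
B_p(ga)&=B_p(a),&\qquad C_p(ga,\chi)&=\chi_p(\det g)^{-1}C_p(a,\chi),\\
B_p(pa')&=B_p(a'),&C_p(pa',\chi)&=pz\,C_p(a',\chi).
\end{aligned}
\end{equation}
For $y$ uniform in $p^k\Z_p$, summing geometric series gives
\begin{equation}\label{eq:ball}
\E|y|_p=\frac{p^{1-k}}{p+1},\qquad
\kappa\,\E\bigl[\omega(y)|y|_p^{-2/3}\bigr]=\delta(\chi_p)(1-p^{-1})(pz)^k .
\end{equation}
Thus $B_p=1$ and $C_p=\delta(\chi_p)$ when $e=0$. Also $C_p=0$ whenever $p^e$
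is less than the conductor of $\chi_p$, by \eqref{eq:rules} with
$g\equiv1\pmod{p^e}$. So we may assume that $p\nmid a$ and that this conductor
divides $p^e$.

The first row of $g$ reduces to a given $\ell\in\PP^1(\F_p)$ with probability
$1/(p+1)$. In that case $g=\smat c0nd\smat1t01h_\ell$, where
$c,d\in\Z_p^\times$, $n\in\Z_p$ and $t\in p\Z_p$ are uniform and independent.
With $q(t):=x^\ell(1,t)$ we have
\[
(\det g)(gx)_1=c^3q(t),\qquad (gx)_2=cq'(t)+3cnd^{-1}q(t).
\]
For fixed $t$, the values $q(t)$ and $q'(t)$ are independent and uniform in
their classes modulo $p^e$. So the last term does not affect the distribution
of $(gx)_2$ when $p^e\mid q(t)$. It follows that $B_p=\sum_\ell b_\ell$ and
$(1-p^{-2})C_p=\sum_\ell c_\ell$, where
\begin{equation}\label{eq:points}
b_\ell=p^{e-1}\E\bigl[\one_{p^e\mid q(t)}\,|q'(t)|_p\bigr],\qquad
c_\ell=\frac\kappa p\,\E\bigl[\omega(q(t))\,|q(t)|_p^{-2/3}\bigr].
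\end{equation}

Assume, as in Theorem \ref{thm:main} (3), that $e\le2$ or that $a$ is maximal.
Then each $\ell$ is of one of five kinds:
\[
\begin{array}{c|l|l}
\hline
&\text{the point $\ell$}&\text{the value $q(t)$}\\ \hline
\text{(i)}&\text{not a root}&\text{a unit}\\
\text{(ii)}&\text{simple root}&\text{uniform in $p\Z_p$}\\
\text{(iii)}&\text{multiple root, $e=1$}&\text{uniform in $p\Z_p$}\\
\text{(iv)}&\text{multiple root, $e\ge2$, $p^2\nmid a_1^\ell$}&\text{of valuation $1$}\\
\text{(v)}&\text{multiple root, $e=2$, $p^2\mid a_1^\ell$}&\text{uniform in $p^2\Z_p$}\\
\hline
\end{array}
\]
Indeed, at a simple root $q$ is an isometry of $p\Z_p$ onto itself, and at a
multiple root $q(t)\equiv x_1^\ell\pmod{p^2}$.

\subsection{Unramified computation}
For a point of kind (v), let $\nu$ be the number of $t\in p\Z/p^2\Z$ with
$a_2^\ell+2a_3^\ell t\equiv0\pmod{p^2}$. So $\nu=1$ at a double root if $p$ is
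odd. In all other cases $\nu=p$ if $p^2\mid a_2^\ell$, and $\nu=0$ if not.

\begin{prop}\label{prop:ur}
If $\chi_p$ is trivial, the local factors are as follows.
\[
\begin{array}{l|l|c|c}
\hline
\text{\rm type of $a$}&\text{\rm roots}&B_p(a)&(1-p^{-2})C_p(a,\chi)\\ \hline
(3)&\text{\rm none}&0&(1-z)(1+p^{-1})\\
(21)&\text{\rm(ii)}&1&1-z^4\\
(111)&\text{\rm(ii), (ii), (ii)}&3&(1-z^2)(1+z)^2\\
(1^21),\ e=1&\text{\rm(ii), (iii)}&(p+2)/(p+1)&(1+z)(1-p^{-1})\\
(1^3),\ e=1&\text{\rm(iii)}&1/(p+1)&1-z^4\\
(1^21_{\max})&\text{\rm(ii), (iv)}&1&(1+z)(1-z^2)\\
(1^3_{\max})&\text{\rm(iv)}&0&1-z^2\\
(1^21_*),\ e=2&\text{\rm(ii), (v)}&2-\nu/(p+1)&(1+z^{-1})(1-p^{-1})\\
(1^3_*),(1^3_{**}),\ e=2&\text{\rm(v)}&1-\nu/(p+1)&(1+z^{-1})(1-z^2)\\
\hline
\end{array}
\]
\end{prop}
\begin{proof}
The derivative $q'(t)$ is a unit in case (ii), and is uniform in $p\Z_p$ in
case (iii). In case (v) it is uniform in $p^2\Z_p$ with probability $\nu/p$,
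and otherwise has valuation $1$. So \eqref{eq:ball} and \eqref{eq:points} give
\[
\begin{array}{c|ccccc}
&\text{(i)}&\text{(ii)}&\text{(iii)}&\text{(iv)}&\text{(v)}\\ \hline
b_\ell&0&1&1/(p+1)&0&1-\nu/(p+1)\\
c_\ell&(1-z)/p&(1-p^{-1})z&(1-p^{-1})z&(1-z)z&(p-1)z^2
\end{array}
\]
Now add over the $p+1$ points and use $z^3=p^{-1}$.
\end{proof}

\begin{rem}
For $p=2$ and $a=(0,1,2,0)\in V_4$ we find $B_2(a)=2$, whereas Proposition 8.16
in the arXiv version of \cite{TT} lists $5/3$. As a check, half of the lifts of
$(0,1,0,0)\in V_2$ to $V_4$ have $B_2=1$, a quarter have $B_2=4/3$, and a
quarter have the value in question. Since residues are additive, their mean
must be the value $4/3$ for $e=1$. This forces $B_2(a)=2$.
\end{rem}

\subsection{Ramified computation}
Let $\chi_p$ be nontrivial, of conductor $p^{e_0}$. Then either
$p\equiv1\pmod3$ and $e_0=1$, or $p=3$ and $e_0=2$. If $a$ has a multiple root,
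we may assume by \eqref{eq:rules} that $a$ is $(pb,1,pc,pd)$ or $(1,pb,pc,pd)$.
Put $\varepsilon=z\chi_p(d)$ if $e>e_0$ and $p\nmid d$, and $\varepsilon=0$
otherwise. For $p\ne3$ let $\tau=\sum_{t\in\F_p}\chi_p(t)\mathbf e(t/p)$. For
$p=3$ let $\rho=\chi_3(4)$ and
\[
\sigma(i,j):=\frac13\sum_{w\in\F_3}\rho^{iw+jw^2}=\frac{1+\rho^{j+i}+\rho^{j-i}}3 .
\]

\begin{prop}\label{prop:rm}
If $e\le2$ or $a$ is maximal, then $(1-p^{-2})C_p(a,\chi)$ is as follows.
\[
\begin{array}{l|c|c}
\hline
&p\equiv1\pmod3&p=3\\ \hline
p\nmid P(a)&\pm\chi_p(P(a))\tau^3/p^2&\chi_3(2P(a))/3\\
a=(pb,1,pc,pd)&\varepsilon&\varepsilon\,\sigma(c,d)\\
a=(1,pb,pc,pd)&1+\varepsilon&\sigma(b+d,c)+\varepsilon\,\sigma(c,0)\\
\hline
\end{array}
\]
The sign is $-$ for type $(21)$, and $+$ for types $(3)$ and $(111)$.
\end{prop}
\begin{proof}
By \eqref{eq:ball}, only points of kinds (i) and (iv) contribute.

Let $p\equiv1\pmod3$. A point $(u:v)$ of kind (i) contributes
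$\chi_p(a(u,v))/p$, and in the last two rows the root $(0:1)$ contributes
$\varepsilon$. These rows follow, since $a$ reduces to $u^2v$ or $u^3$.

The first row is a character sum evaluated by Wright \cite{Wr2}; we include a
proof. By \eqref{eq:rules} we may take $a_1=1$. Let $\vartheta$ be the class of
$X$ in $K=\F_p[X]/(a(X,1))$, and let $\mathfrak d$ be the derivative of
$a(X,1)$ at $\vartheta$. Then $a(u,v)=\Nm(u-v\vartheta)$ and
$\Nm\mathfrak d=-P(a)$. By Euler's formula,
$\Tr(\vartheta^i/\mathfrak d)=0,0,1$ for $i=0,1,2$, so
$\F_p+\F_p\vartheta=\mathfrak d\ker\Tr$. Hence
\[
\sum_{u,v\in\F_p}\chi_p(a(u,v))
=\frac{\chi_p(P(a))}p\sum_{t\in\F_p}\sum_{y\in K}\chi_p(\Nm y)\,\mathbf e(t\Tr y/p).
\]
The inner sum vanishes for $t=0$, and is the same for all $t\ne0$ because
$\chi_p(t^3)=1$. For $t=1$ it is a product over the factors $\F_{p^j}$ of $K$,
each of which gives $(-1)^{j-1}\tau^j$ by the Hasse--Davenport relation
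\cite[Chapter 11]{IR}. Dividing by $p(p-1)$ gives the first row.

Let $p=3$, so that $\chi_3(1+3k)=\rho^k$. At a point of kind (i) we have
$q(t)\equiv a_1^\ell+a_2^\ell t\pmod9$. If $(u,v)$ is the first row of
$h_\ell$, then $a_1^\ell=a(u,v)$ and $a_2^\ell\equiv a_2u-a_3v\pmod3$. So the
point contributes $\chi_3(a(u,v))/3$ if $a_2u\equiv a_3v\pmod 3$, and zero
otherwise. In the first row, the congruence
\[
a(a_3,a_2)=a_1a_3^3+2a_2^2a_3^2+a_2^3a_4\equiv2P(a)\pmod9
\]
shows that exactly one point, $(a_3:a_2)$, contributes, and it gives the stated
value. In the second row no point of kind (i) contributes. In the third row the
three points $(1:w)$ give
$\frac13\sum_w\rho^{bw+cw^2+dw^3}=\sigma(b+d,c)$.

It remains to treat the root $(0:1)$ when it is of kind (iv). If $e=2$, then
$q(t)/3$ is uniform in its class modulo $3$, and $c_\ell=0$. If $e\ge3$, then
\[
x(3w,1)\equiv3d\bigl(1+3d(cw+a_2w^2)\bigr)\pmod{27},
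\]
and so $c_\ell=\varepsilon\,\sigma(cd,a_2d)=\varepsilon\,\sigma(c,a_2d)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Computation of Fourier transforms}\label{sec:fourier}

Let $p\ne3$, so that the inclusion $V_\Z^*\subset V_\Z$ identifies $V^*_{p^2}$
with $V_{p^2}$. We write $p\cdot(\varsigma)$ for the type of $pb'$ when
$b'\in V_p$ has type $(\varsigma)$. The table in Theorem \ref{thm:fourier} is
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
\hline
\text{type of $b$}&\widehat{\Phi_p}(b)&\widehat{\Phi_p'}(b)\\ \hline
0&p^{-2}+p^{-3}-p^{-5}&2p^{-2}-p^{-4}\\
p\cdot(1^3)&p^{-3}-p^{-5}&p^{-3}-p^{-4}\\
p\cdot(1^21)&p^{-3}-p^{-5}&2p^{-3}-2p^{-4}\\
p\cdot(111)&-p^{-5}&2p^{-3}-3p^{-4}\\
p\cdot(21)&-p^{-5}&-p^{-4}\\
p\cdot(3)&-p^{-5}&-p^{-3}\\
(1^3_{**})&p^{-3}-p^{-5}&p^{-3}-p^{-4}\\
(1^3_*)&-p^{-5}&-p^{-4}\\
(1^3_{\max})&-p^{-5}&0\\
\text{any other}&0&0\\
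\hline
\end{array}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fourier}]
For $k\in\{0,1,2\}^4$, let $r_k(a)$ be the number of $\ell\in\PP^1(\F_p)$ such
that $p^{k_i}\mid a_i^\ell$ for all $i$. For each $\ell$ these conditions
define a subgroup of index $p^{k_1+\dots+k_4}$. Since $h_\ell$ preserves the
pairing, its annihilator is the subgroup for the same $\ell$ and
$k^*=(2-k_4,2-k_3,2-k_2,2-k_1)$. Hence
$\widehat{r_k}=p^{-k_1-\dots-k_4}r_{k^*}$. Likewise
$\widehat{\one_{pV}}=p^{-4}\one_{pV}$.

By the criterion in Section \ref{subsec:types},
\[
\Phi_p=r_{2100}-r_{2111}+\one_{pV},\qquad
\Phi_p'=r_{2100}+r_{1110}-r_{2110}-p\one_{pV}.
\]
Indeed, a form outside $pV$ has at most one multiple root, while on $pV$ we
have $r_{2100}=r_{2110}=r_{2111}$ and $r_{1110}=p+1$. Therefore
\begin{align*}
\widehat{\Phi_p}&=p^{-3}r_{2210}-p^{-5}r_{1110}+p^{-4}\one_{pV},\\
\widehat{\Phi_p'}&=p^{-3}r_{2210}+p^{-3}r_{2111}-p^{-4}r_{2110}-p^{-3}\one_{pV}.
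\end{align*}
At $b=pb'$, the function $r_{2210}$ counts the multiple roots of $b'$ in
$\PP^1(\F_p)$, and $r_{2111}=r_{2110}$ counts all its roots there. Outside
$pV$ we have $r_{2111}=0$, and $r_{2210}$, $r_{2110}$, $r_{1110}$ are the
characteristic functions of $(1^3_{**})$, $(1^3_{**})\cup(1^3_*)$ and $(1^3)$.
This gives \eqref{eq:table}.
\end{proof}

\section{The self dual functional equation}\label{sec:ON}

The relation conjectured by Ohno \cite{Oh} and proved by Nakagawa \cite{Na}
states that $\xi^*(s,f)=A\,\xi(s,f)$ for $f=1$, where $A=\smat0130$. Let $D_p$
and $D_p^*$ be the characteristic functions of $\{P=0\}\subset V_p$ and
$\{P^*=0\}\subset V_p^*$.

\begin{lem}\label{lem:Dp}
For every prime $p$, the Fourier transform of $1-pD_p$ is $p^{-2}(1-pD_p^*)$.
\end{lem}
\begin{proof}
Let $W_\ell\subset V_p$ be the plane of forms with a multiple root at $\ell$.
Then $D_p=\sum_\ell\one_{W_\ell}-p\one_0$, so
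$\widehat{D_p}=p^{-2}\sum_\ell\one_{W_\ell^\perp}-p^{-3}$. It suffices to show
that $\sum_\ell\one_{W_\ell^\perp}=D_p^*+p\one_0$, which is clear at $0$.

An element $y\neq0$ annihilates the multiples of a quadratic form $Q$ exactly
when the coefficient vector of $Q$ lies in the kernel of
$\left(\begin{smallmatrix}\eta_1&\eta_2&\eta_3\\ \eta_2&\eta_3&\eta_4\end{smallmatrix}\right)$.
If this matrix has rank $2$, its kernel is spanned by
$(\eta_2\eta_4-\eta_3^2,\ \eta_2\eta_3-\eta_1\eta_4,\ \eta_1\eta_3-\eta_2^2)$,
a quadratic form of discriminant $-P^*(y)$. So $y$ lies in one $W_\ell^\perp$
if $P^*(y)=0$, and in none otherwise. If the rank is $1$, then $P^*(y)=0$ and
$y$ is proportional to evaluation at a point of $\PP^1(\F_p)$. That point is
the only $\ell$ with $y\in W_\ell^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:selfdual}]
We have $\theta_N(s)=\xi(s,f)$ for $f=\prod_{p\mid N}(1-pD_p)$. The factors are
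invariant under unit scalars, so the lemma and the Chinese remainder theorem
give $\widehat f=N^{-2}\prod_{p\mid N}(1-pD_p^*)$. Thus $f$ and
$N^2\widehat f$ are the same function of $|P|$ and of $|P^*|$ respectively.
Applying the Ohno--Nakagawa relation coefficient by coefficient in Theorem
\ref{thm:main} (1), we get
\[
\theta_N(1-s)=N^{4s-2}M(s)A\,\theta_N(s).
\]
It remains to diagonalize, as in \cite{DW}. The rows of $T$ are left
eigenvectors of $M(s)A$, with eigenvalues
\[
\frac{3^{3s-2}}{2\pi^{4s}}\Gamma(s)^2\Gamma(s-\tfrac16)\Gamma(s+\tfrac16)
\bigl(3\sin\pi s\pm\sqrt3\sin2\pi s\bigr)=\frac{\Delta_\pm(s)}{\Delta_\pm(1-s)},
\]
where the equality follows from the reflection and duplication formulas.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} M. A. Bean, \emph{An isoperimetric inequality for the area of plane
regions defined by binary forms}, Compositio Math. 92 (1994), 115--131.

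\bibitem{BST} M. Bhargava, A. Shankar and J. Tsimerman, \emph{On the
Davenport--Heilbronn theorems and second order terms}, Invent. Math. 193
(2013), 439--499.

\bibitem{DW} B. Datskovsky and D. J. Wright, \emph{The adelic zeta function
associated to the space of binary cubic forms II: Local theory}, J. Reine
Angew. Math. 367 (1986), 27--75.

\bibitem{DH} H. Davenport and H. Heilbronn, \emph{On the density of
discriminants of cubic fields II}, Proc. Roy. Soc. London Ser. A 322 (1971),
405--420.

\bibitem{IR} K. Ireland and M. Rosen, \emph{A classical introduction to modern
number theory}, 2nd ed., Springer, 1990.

\bibitem{Ko} T. Kogiso, \emph{Simple calculation of the residues of the adelic
zeta function associated with the space of binary cubic forms}, J. Number
Theory 51 (1995), 233--248.

\bibitem{LT} E. H. Lee and R. Takloo-Bighash, \emph{Automorphic form twisted
Shintani zeta functions over number fields II: Eisenstein series},
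arXiv:2611.36525.

\bibitem{Na} J. Nakagawa, \emph{On the relations among the class numbers of
binary cubic forms}, Invent. Math. 134 (1998), 101--138.

\bibitem{Oh} Y. Ohno, \emph{A conjecture on coincidence among the zeta
functions associated with the space of binary cubic forms}, Amer. J. Math. 119
(1997), 1083--1094.

\bibitem{Sa} F. Sato, \emph{On functional equations of zeta distributions},
Adv. Stud. Pure Math. 15 (1989), 465--508.

\bibitem{SS} M. Sato and T. Shintani, \emph{On zeta functions associated with
prehomogeneous vector spaces}, Ann. of Math. 100 (1974), 131--170.

\bibitem{STa} A. Shankar and T. Taniguchi, \emph{Secondary terms in the first
moment of $|\mathrm{Sel}_2(E)|$}, arXiv:2412.00995.

\bibitem{STs} A. Shankar and J. Tsimerman, \emph{Secondary terms in the
counting functions of quartic fields}, I and II, arXiv:2503.02381 and
arXiv:2508.08527.

\bibitem{Sh} T. Shintani, \emph{On Dirichlet series whose coefficients are
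class numbers of integral binary cubic forms}, J. Math. Soc. Japan 24 (1972),
132--188.

\bibitem{TT} T. Taniguchi and F. Thorne, \emph{Orbital $L$-functions for the
space of binary cubic forms}, Canad. J. Math. 65 (2013), 1320--1383. Numbering
follows arXiv:1112.5030.

\bibitem{TT2} T. Taniguchi and F. Thorne, \emph{Secondary terms in counting
functions for cubic fields}, Duke Math. J. 162 (2013), 2451--2508.

\bibitem{TT3} T. Taniguchi and F. Thorne, \emph{Orbital exponential sums for
prehomogeneous vector spaces}, Amer. J. Math. 142 (2020), 177--213.

\bibitem{Wr} D. J. Wright, \emph{The adelic zeta function associated to the
space of binary cubic forms I: Global theory}, Math. Ann. 270 (1985), 503--534.

\bibitem{Wr2} D. J. Wright, \emph{Cubic character sums of cubic polynomials},
Proc. Amer. Math. Soc. 100 (1987), 409--413.

\end{thebibliography}

\end{document}
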